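\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\p{\partial}
\def\tg{\widetilde g}
\def\td{\widetilde d}
\def\tm{\widetilde m}
\def\tM{\widetilde M}
\def\tpsi{\widetilde\psi}
\def\V{\mathcal V}
\def\tV{\widetilde{\mathcal V}}
\def\RR{\mathcal R}
\def\U{\mathcal U}

\title[Inclusions in an arbitrary unknown background]{Inverse obstacle problem for the wave equation with an arbitrary unknown background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boundary measurements for the wave equation yield the volumes of the domains of influence. Oksanen showed that on a simple surface these volumes give the distance from each boundary point to a smooth fast inclusion, even when the background is unknown. We prove this on every compact Riemannian manifold with boundary, in every dimension $n\ge2$, and for every inclusion whose metric is bounded, uniformly elliptic and almost everywhere continuous, the inclusion being identified with the singular set of the metric. The volumes also give the metric outside the boundary distance hull, and through interfaces along refracted rays. In general they do not give the whole inclusion: for each constant wave speed $c\ne1$ we construct a one-parameter family of smooth inclusions in a Euclidean planar domain that all have the same volumes.
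\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $(M,g)$ be a smooth, compact and connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary. We study the problem
\begin{align}\label{wave}
&\p_t^2u-\Delta_{\tg}u=0&&\text{in }(0,\infty)\times M,\\
&\p_\nu u=f&&\text{on }(0,\infty)\times\p M,\nonumber\\
&u=\p_tu=0&&\text{at }t=0,\nonumber
\end{align}
where the metric tensor $\tg$ coincides with the background $g$ outside a compact set $\Sigma\subset M^{int}$, the inclusion. We write $u=u^f$. The measurements are described by $\Lambda_{2T}f:=u^f|_{(0,2T)\times\p M}$.

\begin{definition}
The metric $\tg$ is {\em admissible} if $C^{-1}g\le\tg\le Cg$ and $\tg$ is continuous at almost every point. An {\em interface} is a piece $S$ of a smooth hypersurface such that $\tg$ is smooth up to $S$ on both sides. We call $\tg$ {\em piecewise smooth} if, outside a closed set of zero $(n-1)$-dimensional Hausdorff measure, every point near which $\tg$ is not smooth lies on an interface. We call $\Sigma$ a {\em smooth inclusion} if it is a compact domain with smooth boundary, possibly disconnected, and $\tg|_\Sigma$ is smooth.
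\end{definition}

All metrics are admissible unless otherwise stated. The travel time $\td(x,x')$ is the infimum of the $\tg$-lengths of the Lipschitz paths from $x$ to $x'$ that spend zero time at the discontinuities of $\tg$. For a smooth inclusion this is the usual travel time, a path along $\p\Sigma$ being free to use either side. Let $\tm$ be the volume measure of $\tg$. For $\tau:\p M\to\R$ the domain of influence and its volume are
\[
\tM(\tau):=\{x\in M;\ \td(x,y)\le\tau(y)\text{ for some }y\in\p M\},\qquad \tV(\tau):=\tm(\tM(\tau)).
\]
The symbols $d$, $m$, $M(\tau)$ and $\V(\tau)$ refer to $g$. The {\em volume data} are the numbers
\begin{equation}\label{data}
\tV(\tau),\qquad \tau\in C_T(\p M):=\{\tau\in C(\p M);\ 0\le\tau\le T\}.
\end{equation}

Oksanen \cite{O1} considered a smooth inclusion in dimension two, with $\tg=c^{-2}g$ and $c>1$ on $\Sigma$. He computed (\ref{data}) from $\Lambda_{2T}$ by solving linear equations. He proved that $\V(\tau+\epsilon)-\tV(\tau+\epsilon)\ge C^{-1}\epsilon^{3/2}$ for small $\epsilon>0$ when $M(\tau)$ touches $\Sigma$ and is smooth near it. From this he deduced that (\ref{data}) determines $d(\cdot,\Sigma)$ on $\p M$ if $T$ exceeds the maximum of this function and the background is either known or simple. Simple means simply connected, without conjugate points and with strictly convex boundary.

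Our first result turns the lower bound into an asymptotic formula. It holds in all dimensions and for all jumps, and $M(\tau)$ need not be smooth. Put
\[
\psi(x):=\inf_{y\in\p M}(d(x,y)-\tau(y)),\qquad \tpsi(x):=\inf_{y\in\p M}(\td(x,y)-\tau(y)).
\]

\begin{theorem}\label{thm_defect}
Let $\Sigma$ be a smooth inclusion, and let $dA$ and $J\,dA$ be the area elements induced on $\p\Sigma$ by $g$ and $\tg|_\Sigma$. Suppose that $M(\tau)$ meets $\Sigma$ but not $\Sigma^{int}$. Then, as $\epsilon\to0+$,
\[
\V(\tau+\epsilon)-\tV(\tau+\epsilon)=\int_{\p\Sigma}(1-J)(\epsilon-\psi)_+\,dA+O\big(\sqrt\epsilon\,I(\epsilon)\big),
\]
where $I(\epsilon):=\int_{\p\Sigma}(\epsilon-\psi)_+\,dA\ge C^{-1}\epsilon^{(n+1)/2}$.
\end{theorem}

If $\tg=c^{-2}g$ on $\Sigma$, then $J=c^{1-n}$, so this contains \cite[Thm. 1]{O1}.

When the background is unknown, the test in \cite{O1} looks for the first singularity of a volume as a function of a radius. Simplicity guarantees that the background produces no singularities of its own. To dispense with it we use a different method, and this method needs almost no regularity of the inclusion.

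A change of variables can create an apparent inclusion, so we must say what is to be located. A point of $M^{int}$ is {\em regular} if near it $\tg=\Phi^*h$ almost everywhere, with $h$ a smooth metric and $\Phi$ a bi-Lipschitz map onto an open subset of $\R^n$. The remaining points of $M^{int}$ form the compact {\em singular set} $\Sigma_*\subset\Sigma$. We put
\[
r_*(y):=\td(y,\Sigma_*),\qquad y\in\p M,
\]
with $r_*=\infty$ if $\Sigma_*=\emptyset$. Suppose that $\Sigma$ is a smooth inclusion and that $g$ and $\tg|_\Sigma$ induce different metrics at each point of $\p\Sigma$, as they do when $\tg=c^{-2}g$ and $c\ne1$. Then $\Sigma_*=\p\Sigma$ and $r_*(y)=d(y,\Sigma)$, see Section \ref{sec_defect}.

A {\em ray} is a subarc of a unit speed path in $M^{int}$ that is a geodesic of $M\setminus\Sigma_*$ except at finitely many {\em crossings}. At a crossing the path passes through an interface $S$, transversally on both sides, and obeys Snell's law: the restriction to $TS$ of its momentum $\tg(\dot\gamma,\cdot)$ is continuous. A ray may also have an end point on $\p M$, where it must be transversal.

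\begin{definition}\label{def_visible}
A point $x\in M^{int}$ is {\em visible} if there are $\tau\in C^\infty(\p M)$ and a minimum point $y\in\p M$ of $\td(x,\cdot)-\tau$ such that $\td(x,y)<T$ and some shortest path from $y$ to $x$ is a ray.
\end{definition}

\begin{theorem}\label{thm_main}
Let $\tg$ be admissible and let $T>0$. The following can be reconstructed from $\p M$ and the volume data (\ref{data}).
\begin{itemize}
\item[(i)] The function $\min(r_*,T)$ on $\p M$.
\item[(ii)] Up to isometry, an open set $\Omega\subset M^{int}$ together with the restrictions to it of $\tg$ and of the functions $\min(\td(\cdot,y),T)$, $y\in\p M$. The set $\Omega$ contains all visible points. Every $x\in M^{int}$ such that
\begin{equation}\label{outside}
\td(x,y)<\min(r_*(y),T)\quad\text{for some }y\in\p M
\end{equation}
is visible.
\item[(iii)] If $\Omega=M^{int}$, the whole space $(M,\td)$, up to an isometry fixing $\p M$.
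\end{itemize}
If $\tg$ is piecewise smooth, then (\ref{data}) can be computed from $(\p M,g|_{\p M})$ and $\Lambda_{2T}$.
\end{theorem}

Uniqueness holds here among all admissible metrics on all manifolds with the given boundary. For large $T$, the points that violate (\ref{outside}) form the {\em boundary distance hull} of the inclusion. Thus (ii) recovers the unknown background outside the hull. It can also reach into the inclusion. For instance, a smooth convex inclusion in a convex Euclidean domain is recovered together with the metric in it, whatever that metric is (Example \ref{ex_convex}).

It is natural to ask whether the volume data always determine the whole inclusion. They do not, even when both the background and the wave speed in the inclusion are known constants.

\begin{theorem}\label{thm_nonunique}
Let $M\subset\R^2$ be a compact connected domain with smooth boundary, let $g$ be Euclidean, and let $c>0$, $c\ne1$, be a constant. There are distinct smooth inclusions $\Sigma_a$, $|a|<a_0$, with $\tg=c^{-2}g$ on $\Sigma_a$, such that $\tV(\tau)$ is independent of $a$ for all $\tau\in C(\p M)$. No two of these media are related by an isometry fixing $\p M$.

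On every $M$ of dimension $n\ge3$ there is such a family of anisotropic smooth inclusions in a suitable fixed background.
\end{theorem}

On a disc we come close to a description of what is determined. A regular point belongs to $\Omega$ if first arrivals reach it from three non-parallel directions (Proposition \ref{prop_three}), whereas one direction does not suffice (Example \ref{ex_one}). Almost everywhere continuity cannot be dropped from Theorem \ref{thm_main}(i), see Example \ref{ex_cantor}. We leave open the case of two directions, and the existence of isotropic examples as in Theorem \ref{thm_nonunique} for $n\ge3$. We prove no stability estimates.

The volume data come from the boundary control method of Belishev \cite{B} and Belishev and Kurylev \cite{BK}. They were introduced in \cite{O2}, where they were shown to determine a smooth simple manifold. For smooth metrics, de Hoop, Kepley and Oksanen \cite{HKO} obtain the boundary distance functions from volumes, and these functions determine the manifold by a theorem of Kurylev, see \cite[Sec. 3.8]{KKL}. We borrow from there the use of distance functions as coordinates and of the eikonal equation to find the metric. In our setting, however, distinct points may have the same boundary distance function. We therefore use the measure carried by these functions, through a variant of the Lipschitz-volume rigidity arguments of \cite{BCG,BI}; see also \cite{Z}.

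In a known background, sound-hard obstacles are located from volumes in \cite{O3}, and Ikehata \cite{I} treats penetrable ones by the enclosure method. With data richer than (\ref{data}), piecewise smooth media can be recovered completely. This is due to Kirpichnikova and Kurylev \cite{KK} for Riemannian polyhedra, and to Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU} for isotropic speeds. Our rays are the transmitted broken geodesics of \cite{CHKU}. It is observed there that shortest paths running along an interface obstruct a direct reconstruction formula, and the obstruction is overcome by layer stripping. Theorem \ref{thm_nonunique} shows that it cannot be overcome with the volume data alone.

\section{The volume defect at first contact}\label{sec_defect}

We begin with two properties of the travel time. For the first one, compare \cite{DP}. If $\tau$ is bounded above, replacing it by its upper semicontinuous envelope does not change $\psi$ or $\tpsi$, and then the infima are attained. A shortest path from a minimizing $y$ to $x$ is said to {\em realize} $\psi(x)$ or $\tpsi(x)$.

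\begin{lemma}\label{lem_eikonal}
The distance $\td$ is a length metric comparable to $d$. Moreover:
\begin{itemize}
\item[(a)] A Lipschitz function $v$ is $1$-Lipschitz for $\td$ if and only if $|dv|_{\tg}\le1$ almost everywhere. The same holds locally.
\item[(b)] Let $v=\tpsi$, or $v=\td(\cdot,y)$ with $y\in\p M$. Then $|dv|_{\tg}=1$ at every interior point where $v$ is differentiable and $\tg$ is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
By Fubini's theorem, a coordinate segment can be approximated by broken lines with the same end points that spend zero time in a given null set. This gives the comparability, and $\td$ is a length metric by construction. At a point $x$ of continuity of $\tg$ it also gives
\[
\td(x,x+w)=(1+o(1))|w|_{\tg(x)},\qquad w\to0,
\]
and hence the necessity in (a). If $|dv|_{\tg}\le1$ almost everywhere, the same broken lines show that $|v(x+w)-v(x)|\le(1+o(1))|w|_{\tg(x)}$ at such $x$. Integration along paths gives the sufficiency. In (b), $v$ is $1$-Lipschitz and changes at unit rate along a shortest path realizing $v(x)$.
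\end{proof}

By (b), the level sets of $\tpsi$ are null. Hence $\tV(\tau+\epsilon)=\tm(\{\tpsi\le\epsilon\})$, and likewise for $g$. By (a), a bi-Lipschitz map with $\Phi^*h=\tg$ preserves distances locally. So by the Myers--Steenrod theorem $M\setminus\Sigma_*$ is a smooth Riemannian manifold, and we use this smooth structure on it.

Suppose that a point of an interface $S$ is regular. Then $\Phi$ is a smooth isometry on each open side of $S$. The transformation law of the Christoffel symbols bounds its second derivatives, so it is $C^1$ up to $S$. Both sides therefore induce the metric $(\Phi|_S)^*h$ on $S$. This justifies the statement $\Sigma_*=\p\Sigma$ made in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_defect}]
The hypothesis gives $\min_\Sigma\psi=0$. Let $z\in\p\Sigma$. On a path realizing $\psi(z)$, take the point $q$ at a small fixed distance from $z$. Then $\psi\le\psi(q)+d(q,\cdot)$ with equality at $z$. Thus, in coordinates where $\Sigma=\{x^n\ge0\}$,
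\[
\psi(z+w)\le\psi(z)+\xi(w)+C|w|^2
\]
for a covector $\xi$ and small $w$, uniformly in $z$. Assume that $\psi(z)\le\epsilon$. For $w^n\ge0$ the left side is non-negative, and taking $|w|=\sqrt\epsilon$ gives $\xi(-w)\le C\sqrt\epsilon\,|w|$. Consequently
\begin{equation}\label{slow}
\psi(x)\le\psi(z)+C\sqrt\epsilon\,d(x,z)\quad\text{if }x\notin\Sigma^{int}\text{ and }d(x,z)\le\sqrt\epsilon.
\end{equation}
Applied at a zero $z$ of $\psi$, this shows that $\psi\le\epsilon/2$ on a ball of radius $C^{-1}\sqrt\epsilon$ in $\p\Sigma$. The lower bound for $I(\epsilon)$ follows.

Let $\epsilon$ be small and let $x\notin\Sigma^{int}$. Suppose that $\psi(x)\le\epsilon$. If a path realizing $\psi(x)$ first met $\Sigma$ at $z\ne x$, we would have $\psi(x)\ge\psi(z)+d(z,x)$, contrary to (\ref{slow}). So $\tpsi(x)\le\psi(x)$. Conversely, suppose that $\tpsi(x)\le\epsilon$. If a path realizing $\tpsi(x)$ misses $\Sigma$, then $\psi(x)\le\tpsi(x)$. If it first meets $\Sigma$ at $z$, then
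\begin{equation}\label{contact}
\epsilon\ge\tpsi(x)\ge\psi(z)+\td(z,x),
\end{equation}
and (\ref{slow}) again gives $\psi(x)\le\tpsi(x)$. Thus the sets $\{\psi\le\epsilon\}$ and $\{\tpsi\le\epsilon\}$ agree outside $\Sigma^{int}$, and $\psi=\tpsi$ on this common part.

Inside $\Sigma$ we use the boundary normal coordinates $x=(z',s)$ of $(\Sigma,\tg)$. If $\psi(z')+s\le\epsilon$, then $\tpsi(x)\le\epsilon$. If $\tpsi(x)\le\epsilon$, then (\ref{contact}) holds for some $z\in\p\Sigma$. Here $s\le\td(z,x)$ and $d(z,z')\le C\td(z,x)$, so (\ref{slow}) applied to $z'$ yields
\[
\psi(z')+(1-C\sqrt\epsilon)s\le\epsilon.
\]
Since $d\tm=(J+O(s))\,dA\,ds$, we obtain
\[
\tm(\Sigma\cap\{\tpsi\le\epsilon\})=\int_{\p\Sigma}(J+O(\sqrt\epsilon))(\epsilon-\psi)_+\,dA.
\]
Subtract this from the same formula for $\tg=g$.
\end{proof}

\section{Charts from the volume data}

Define the $1$-Lipschitz map
\[
R:M\to C_T(\p M),\qquad R(x):=\min(\td(x,\cdot),T).
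\]
Let $X$ be $C_T(\p M)$ with the constant function $T$ removed. Put $\RR:=R(M)\cap X$, and $\mu(A):=\tm(R^{-1}(A))$ for Borel sets $A\subset X$. The support of $\mu$ is $\RR$. The function $R(x)$ is strictly positive precisely when $x\in M^{int}$.

\begin{lemma}\label{lem_measure}
The volume data determine $\mu$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k\in\p M$, let $0\le t_i<T$, and put $A_i:=\{r\in X;\ r(y_i)\le t_i\}$. Fix a distance $\delta$ that induces the topology of $\p M$, and let
\[
\tau_N(y):=\max_i(t_i-N\delta(y,y_i))_+.
\]
As $N\to\infty$, the sets $\tM(\tau_N)$ decrease to $\p M\cup R^{-1}(\bigcup A_i)$. Hence $\mu(\bigcup A_i)=\lim\tV(\tau_N)$, and inclusion--exclusion gives $\mu(\bigcap A_i)$. These intersections form a $\pi$-system that generates the Borel sets, and countably many of them cover $X$.
\end{proof}

The next definition refers to nothing but $\mu$.

\begin{definition}
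Let $\U$ be an open subset of $\RR$ consisting of strictly positive functions, and let $e$ be a bi-Lipschitz map of $\U$ onto an open set $O\subset\R^n$. Write $\rho_y(z):=(e^{-1}(z))(y)$. Let $h$ be a measurable metric on $O$ comparable to the Euclidean one. We call $(\U,e,h)$ a {\em chart} if
\begin{itemize}
\item[(C1)] $e_*(\mu|_\U)$ is the volume measure $m_h$ of $h$;
\item[(C2)] for almost all $z\in O$, the tensor $h(z)$ is a linear combination of tensors $\xi\otimes\xi$, where $|\xi|_h=1$ and $\xi=d\rho_y(z)$ for some $y\in\p M$ with $\rho_y(z)<T$.
\end{itemize}
\end{definition}

The key fact is that every chart describes a piece of the true medium.

\begin{proposition}\label{prop_rigid}
Let $(\U,e,h)$ be a chart and let $U:=R^{-1}(\U)$. Then $\Phi:=e\circ R$ is a locally bi-Lipschitz homeomorphism of $U$ onto $O$, and $\Phi^*h=\tg$ almost everywhere.
\end{proposition}

\begin{proof}
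The set $U\subset M^{int}$ is open. The map $\Phi:U\to O$ is Lipschitz, proper and onto, and $\Phi_*\tm=m_h$. In particular, both images and preimages of null sets are null. So for almost all $x\in U$ the metric $\tg$ is continuous at $x$, the map $\Phi$ is differentiable at $x$, and
\[
h=\sum_k a_k\,d\rho_{y_k}\otimes d\rho_{y_k}\quad\text{at }\Phi(x)
\]
as in (C2). Taking the trace with respect to $h$ gives $\sum a_k=n$. Near $x$ we have $\rho_{y_k}\circ\Phi=\td(\cdot,y_k)$, so $|\Phi^*d\rho_{y_k}|_{\tg}=1$ at $x$ by Lemma \ref{lem_eikonal}(b). Thus the positive semidefinite form $\Phi^*h$ has trace $n$ with respect to $\tg$. By the inequality of arithmetic and geometric means,
\[
\operatorname{Jac}\Phi:=({\det}_{\tg}\Phi^*h)^{1/2}\le1,
\]
with equality only if $\Phi^*h=\tg$. The area formula gives
\[
m_h(O)\le\int_O\#\Phi^{-1}(z)\,dm_h=\int_U\operatorname{Jac}\Phi\,d\tm\le\tm(U)=m_h(O).
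\]
Hence $\Phi^*h=\tg$ almost everywhere, and almost every $z\in O$ has exactly one preimage.

It remains to construct a Lipschitz inverse. Let $\pi:\widehat M\to M$ be the orientation double cover and put $\Psi:=\Phi\circ\pi$. Almost every $z$ has two preimages under $\Psi$, with Jacobians of opposite signs. Let $p(z)$ be the one with positive Jacobian. Let $v\in C^\infty(\widehat M)$ be odd under the deck transformation, and let $\omega$ be a smooth $(n-1)$-form with compact support in $O$. As $\Psi$ is proper, the change of variables formula and Stokes' theorem for Lipschitz maps give
\[
2\int_O(v\circ p)\,d\omega=\int_{\pi^{-1}(U)}v\,\Psi^*d\omega=-\int_{\pi^{-1}(U)}dv\wedge\Psi^*\omega.
\]
Since $\Phi_*\tm=m_h$, the last integral is bounded by $C\|\omega\|_{L^1(O)}$. Therefore $v\circ p\in W^{1,\infty}(O)$.

Odd functions separate the points of $\widehat M$, and their differentials span each cotangent space. So finitely many of them embed $\widehat M$ in a Euclidean space. It follows that $p$ has a locally Lipschitz representative. The identity $\pi\circ p\circ\Phi=\mathrm{id}$ holds almost everywhere on $U$, and by continuity everywhere.
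\end{proof}

We define $\Omega$ to be the union of the sets $R^{-1}(\U)$ over all charts.

\section{Distance to the inclusion}

We now show that there are enough charts. For $\eta\in T_y^*\p M$ with $|\eta|<1$, let $\gamma_{y,\eta}$ be the ray starting at $y$ whose initial momentum restricts to $-\eta$ on $T_y\p M$.

\begin{lemma}\label{lem_paths}
(a) Let $x\in M^{int}$, and let $\td(x,\cdot)-\tau$ have a local minimum at $y\in\p M$, with $\tau$ smooth near $y$. If $|d\tau(y)|<1$, then every shortest path from $y$ to $x$ starts along $\gamma_{y,d\tau(y)}$. The inequality $|d\tau(y)|<1$ holds if one of these paths is a ray.

(b) A shortest path that agrees with a ray on an interval agrees with it as long as both are defined. It ends if the ray reaches $\p M$.
\end{lemma}

\begin{proof}
(a) Take coordinates in which $M$ is a half-space, $y=0$ and $g(0)$ is Euclidean. Let $\gamma$ be a shortest path from $y$ to $x$, and let the unit vector $\zeta$ be a limit of $\gamma(s)/s$ along a sequence $s\to0+$. For tangential $w$ we have, along this sequence,
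\[
\td(x,sw)\le\td(x,y)-s+s|\zeta-w|+o(s).
\]
Minimality gives $|\zeta-w|-1\ge d\tau(w)$ for all such $w$, whence $\langle\zeta,w\rangle=-d\tau(w)$. This determines $\zeta$, and $\zeta$ is transversal if and only if $|d\tau(y)|<1$. In that case $\gamma(s)\in M^{int}$ for small $s>0$, so $\gamma$ starts as the geodesic with velocity $\zeta$.

(b) Geodesics do not branch at regular points. A path that continues after hitting $\p M$ transversally has a corner, which can be cut. So suppose that a shortest path $\gamma$ follows a ray up to a crossing $p=\gamma(0)\in S$, and let $q:=\gamma(-\epsilon)$ with $\epsilon$ small.

On the incoming side near $p$, let $w$ be the length of the short geodesic from $q$. By the definition of a crossing, $|d(w|_S)|<1$ near $p$ for both induced metrics. Thus the method of characteristics extends $w$ to the outgoing side as a solution of $|dw|_{\tg}=1$ whose gradient points into that side. As $w$ is the length of a path from $q$, we have $\td(q,\cdot)\le w$. Also $w$ is locally $1$-Lipschitz and $w(p)=\epsilon$. Hence $w(\gamma(t))=\epsilon+t$ for small $t>0$.

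For small $\delta>0$ the eikonal equation can also be solved on both sides with the data $(1+\delta)w|_S$. This solution is again locally $1$-Lipschitz, which rules out $\gamma(t)\in S$ for small $t>0$. So $\gamma$ continues on one side of $S$, as an integral curve of $\operatorname{grad}w$. On the incoming side this field points towards $S$. Therefore $\gamma$ continues along the refracted geodesic.
\end{proof}

The following lemma extends the classical fact that a point is not conjugate to a nearest boundary point, cf. \cite[Lem. 2.15]{KKL}.

\begin{lemma}\label{lem_visible}
Let $x$ be visible, with $y$ as in Definition \ref{def_visible}. Then $R(x)$ lies in a chart with $e(r)=(dr(y),r(y))$. If the ray does not end at a crossing, then $h$ is smooth.
\end{lemma}

\begin{proof}
Put $\eta_0:=d\tau(y)$ and $\ell:=\td(x,y)$. By Lemma \ref{lem_paths}, $\gamma:=\gamma_{y,\eta_0}$ is the only shortest path from $y$ to $x$. Near $(y,\eta_0,\ell)$ consider the map
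\[
E(y',\eta,t):=(y',x'),\qquad x':=\gamma_{y',\eta}(t),
\]
and let $\xi$ be the momentum of the ray at $x'$.

Assume first that $x$ is not a crossing. Then $E$ is smooth. As rays can be traced backwards, $(y',\eta,t)\mapsto(x',\xi)$ is a local diffeomorphism into the unit cosphere bundle. Snell's law cancels the interface terms in the first variation formula, which reads
\begin{equation}\label{variation}
dt=\eta\,dy'+\xi\,dx'.
\end{equation}
We claim that $dE$ is invertible at $(y,\eta_0,\ell)$. A non-zero vector in its kernel has $\dot y'=0$ and $\dot x'=0$, hence $\dot t=0$ and $\dot\eta\ne0$. It is tangent to a family of rays $(y_s,\eta_s,\ell_s)$ that all end at $x$. We have
\[
\dot y_s=O(s),\qquad \beta_s:=\eta_s-d\tau(y_s)=s\dot\eta+O(s^2).
\]
By (\ref{variation}), $\ell_s-\tau(y_s)=\ell-\tau(y)+O(s^3)$. Now replace an initial piece of the $s$th ray, of small fixed length, by the geodesic from a variable boundary point $y'$. The length of the resulting path minus $\tau(y')$ is a smooth function of $y'$. Its differential at $y_s$ is $\beta_s$, and its second derivatives are bounded uniformly in $s$. So it takes a value at most
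\[
\ell-\tau(y)+O(s^3)-C^{-1}|\beta_s|^2.
\]
For small $s\ne0$ this contradicts the minimality of $y$, and the claim follows.

If $x$ is a crossing on $S$, define smooth maps $E_-$ and $E_+$ by prolonging the incoming and the refracted geodesics in smooth extensions of the two metrics. The argument above applies to $E_-$. The two maps agree on the hypersurface $E_-^{-1}(\p M\times S)$, and $\p_tE_\pm$ point to the same side of $\p M\times S$. Hence $dE_+$ is invertible too. So $E$ has a local Lipschitz inverse, smooth up to $\p M\times S$ on both sides.

In either case we may regard $\eta$, $t$ and $\xi$ as functions of $(y',x')$. As $(y',x')\to(y,x)$, the shortest paths from $y'$ to $x'$ converge to $\gamma$ by uniqueness. On a short geodesic piece of $\gamma$ they converge in $C^1$. By Lemma \ref{lem_paths}(b) they are then rays, with parameters close to $(y,\eta_0,\ell)$. Thus, on a small product $\Gamma\times U$ of coordinate balls around $y$ and $x$,
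\[
\td(x',y')=t(y',x')<T,\qquad d_{y'}t=\eta,\qquad d_{x'}t=\xi.
\]

Suppose that $R(x'')=R(x')$ with $x'\in U$ and $x''\in M$. Apply Lemma \ref{lem_paths} to $x''$ and the function $t(\cdot,x')$. It shows that a shortest path from $y$ to $x''$ follows $\gamma_{y,\eta(y,x')}$ for the time $t(y,x')$, so $x''=x'$. Hence $\U:=R(U)=\RR\setminus R(M\setminus U)$ is open in $\RR$, and $R^{-1}(\U)=U$.

The map $e\circ R=(\eta,t)(y,\cdot)$ is bi-Lipschitz from $U$ onto an open set. So for $x',x''\in U$ the function $k:=t(\cdot,x')-t(\cdot,x'')$ satisfies
\[
\|k\|_{C^2(\Gamma)}\le C|x'-x''|\le C'\|k\|_{C^1(\Gamma)}.
\]
The interpolation inequality $\|k\|_{C^1}^2\le C\|k\|_{C^0}\|k\|_{C^2}$ gives $|x'-x''|\le C\|k\|_{C^0}$. Thus $R|_U$ and $e$ are bi-Lipschitz. Let $h$ be the push-forward of $\tg$ under $e\circ R$. Then (C1) holds. For $x'$ off the interface, $\xi(\Gamma,x')$ is open in the unit cosphere. No non-zero quadratic form vanishes on such a set, so the tensors $\xi\otimes\xi$ span all symmetric tensors. This gives (C2).
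\end{proof}

In these charts $h$ is found from the data as the unique solution of the linear equations $h^{jk}\p_j\rho_{y'}\p_k\rho_{y'}=1$, $y'\in\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_measure} the data determine all charts. By Proposition \ref{prop_rigid}, $R$ identifies $\Omega$ with the union of their domains and $\tg$ with the metrics $h$. The functions $\min(\td(\cdot,y),T)$ become the evaluations $r\mapsto r(y)$. By Lemma \ref{lem_visible}, $\Omega$ contains the visible points.

Put $b:=\min(r_*,T)$, a positive function that is $1$-Lipschitz for $\td$. Let $x\in M^{int}$ satisfy (\ref{outside}), and choose $y_0$ and $\delta>0$ with $\td(x,y_0)<(1-3\delta)b(y_0)$. Approximate $(1-3\delta)b$ uniformly by a smooth $\tau$ with $|d\tau|\le1-2\delta$. If the approximation is close enough, then $\tau<b$, $\tau(y_0)>\td(x,y_0)$ and
\begin{equation}\label{strict}
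|\tau(p)-\tau(q)|\le(1-\delta)\td(p,q),\qquad p,q\in\p M.
\end{equation}
Indeed, for nearby $p$ and $q$ the distance $\td$ is asymptotic to the intrinsic distance of $\p M$, and for the other pairs uniform closeness suffices.

Let $y$ minimize $\td(x,\cdot)-\tau$. Then $\td(x,y)<\tau(y)<b(y)$, so a shortest path from $y$ to $x$ avoids $\Sigma_*$ and is shorter than $T$. It contains no boundary point $p\ne y$, since (\ref{strict}) would give $\td(x,p)-\tau(p)<\td(x,y)-\tau(y)$. It is transversal at $y$ by Lemma \ref{lem_paths}(a). So it is a ray without crossings. Thus $x$ is visible, which completes (ii), and $R(x)$ lies in a chart with smooth $h$.

Let $\RR_*$ be the set of strictly positive $r\in\RR$ that lie in no chart with smooth $h$. We have just seen that $r\ge b$ for all $r\in\RR_*$. On the other hand, if $r_*(y)<T$ and $x\in\Sigma_*$ is nearest to $y$, then $R(x)\in\RR_*$ by Proposition \ref{prop_rigid}. This proves (i), in the form
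\[
\min(r_*(y),T)=\min\Big(\inf_{r\in\RR_*}r(y),\,T\Big).
\]

Suppose that $\Omega=M^{int}$, so that $\RR=R(M)$ is compact. Let another medium $M'$, with the map $R'$, have the same data. The set $R'^{-1}(\RR)=R'^{-1}(X)$ is closed and open, so it equals $M'$. All strictly positive functions in $\RR$ lie in charts, and a boundary point is the unique zero of its image. Hence $R$ and $R'$ are injective, and $R'^{-1}\circ R$ is a homeomorphism fixing $\p M$. It is a local isometry of the interiors, and therefore an isometry. This proves (iii). The last assertion of the theorem is proved in Section \ref{sec_volumes}.
\end{proof}

\begin{example}\label{ex_convex}
Let $M\subset\R^n$ be convex, $g$ Euclidean, and $\Sigma$ a convex smooth inclusion with an arbitrary metric. Let $T$ exceed the diameter of $(M,\td)$, and let $\tau:=d(\cdot,\Sigma)$ on $\p M$. Given $x\in M^{int}$, take a $\td$-nearest point $z\in\p\Sigma$, and follow the exterior normal from $z$ to $y\in\p M$. The signed $\td$-distance to $\p\Sigma$ is $1$-Lipschitz, equals $\tau$ on $\p M$, and decreases at unit rate along the normal ray from $y$ to $x$. So this ray is shortest, and $y$ minimizes $\td(x,\cdot)-\tau$. All interior points are visible, and Theorem \ref{thm_main}(iii) applies.
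\end{example}

On a disc, charts can be found without any transversality.

\begin{proposition}\label{prop_three}
Let $M$ be diffeomorphic to a two-dimensional disc, and let $T$ exceed the diameter of $(M,\td)$. Let $x\in M^{int}$ be regular. Suppose that three functions $u_i:=\td(\cdot,y_i)$, $y_i\in\p M$, are differentiable at $x$, with pairwise linearly independent differentials. Then $x\in\Omega$.
\end{proposition}

\begin{proof}
Every shortest path from $x$ to $y_i$ starts in the direction $-\operatorname{grad}u_i(x)$. Let $\gamma_i$ be one of them, stopped at its first boundary point $p_i$. Every shortest path from $x$ to $p_i$ starts in the same direction. So the $\gamma_i$ meet only at $x$, and they divide $M$ into three sectors.

Let $R(x')=R(x)$. After relabelling, $x'$ lies in the closed sector that does not contain $p_3$, and a shortest path from $x'$ to $p_3$ meets $\gamma_1$ at a point $p$. Then
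\begin{align*}
\td(x,p_3)+\td(x',p_1)&\le\td(x,p)+\td(p,p_3)+\td(x',p)+\td(p,p_1)\\
&=\td(x,p_1)+\td(x',p_3).
\end{align*}
The two ends are equal, so $p$ lies on a shortest path from $x$ to $p_3$. This forces $p=x$. Now $\td(x',p_3)=\td(x',x)+\td(x,p_3)$ gives $x'=x$. By compactness, small neighborhoods of $R(x)$ have small preimages.

Limits of shortest paths are shortest, so $du_i$ is continuous at $x$ on its domain of definition. Hence $(u_1,u_2)$ is bi-Lipschitz near $x$, and the three tensors $du_i\otimes du_i$ span the symmetric tensors almost everywhere near $x$. Thus $e(r):=(r(y_1),r(y_2))$ and the push-forward of $\tg$ give a chart.
\end{proof}

\section{Inclusions with the same volume data}

We prove Theorem \ref{thm_nonunique} by constructing a thin fast spiral along which all shortest paths from the boundary merge. The spiral emits two plane waves that collide head on. A small inclusion can then slide along the line of collision without changing any volume.

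Let $c>1$ and $\beta:=\arccos(1/c)$. We identify $\R^2$ with $\mathbb C$. Fix a small $\delta>0$, and let $\lambda$ be a smooth function on $[-3-3\pi,3\pi/2]$ such that
\begin{itemize}
\item $|\lambda|\le\delta$, with $\lambda=-\delta$ for $\theta\le-\pi/8$ and $|\lambda|\le\delta^2$ for $\theta\ge0$;
\item $\lambda<0$ for $\theta<0$ and on $(\pi/2,\pi)$, while $\lambda>0$ on $(0,\pi/2)$ and for $\theta>\pi$;
\item $\lambda'\le1$, with equality near $0$ and near $\pi$.
\end{itemize}
Put $\alpha:=\beta+\lambda$ and $\sigma(\theta):=\varrho(\theta)e^{i\theta}$, where $\varrho'=-\varrho\cot\alpha$ and $\varrho(0)=1$. The curve $\sigma$ is embedded. Its arclength $s$ satisfies $s'=\varrho/\sin\alpha$, and its unit tangent is $e^{i(\theta+\pi-\alpha)}$. So its signed curvature $\kappa$ is non-negative, is positive on $[-3,-1]$, and vanishes near $0$ and $\pi$. The function
\[
H:=s/c+\varrho\quad\text{satisfies}\quad H'=\varrho\,(\cos\beta-\cos\alpha)/\sin\alpha,
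\]
and $H'$ has the sign of $\lambda$. The permitted functions $\lambda$ form a convex set. On it $H(\pi)-H(0)$ takes both signs, as we see by making $\lambda$ very small on either half of $(0,\pi)$. We choose $\lambda$ with $H(0)=H(\pi)$. Then $H$ attains its minimum exactly at $0$ and $\pi$.

If $\delta$ is small, the spiral admits no shortcuts:
\begin{equation}\label{chord}
|\sigma(\theta)-\sigma(\theta')|>(s(\theta')-s(\theta))/c,\qquad\theta<\theta'.
\end{equation}
Indeed, $H(-\pi/4)-H(0)\ge C^{-1}\delta$, while $H-H(0)\le C\delta^2$ on $[0,3\pi/2]$. So for $\theta\le-\pi/4$ we have $H(\theta)>H(\theta')$, and already $\varrho(\theta)-\varrho(\theta')$ exceeds the right side. On $[-\pi/4,3\pi/2]$ compare with the logarithmic spiral $\lambda=0$. No two points of that arc lie on a common half-line from the origin, so its ratio of chord to arc has a minimum greater than $\cos\beta$. This persists under $C^1$-small perturbations.

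Let $D$ be a closed disc centered at $0$ with $\sigma$ in its interior. Let $q$ be the signed distance to $\sigma$, positive on the left. Let $\Sigma^w$ be the strip $\{-w\le q\le0\}$ with caps of size $O(w)$ added at its ends, so that it is a smooth closed topological disc.

\begin{lemma}\label{lem_spiral}
Let $\td$ be the travel time in $D$ for the speed $c$ on $\Sigma^w$ and $1$ elsewhere. If $w$ and $r_0$ are small, there is a function $b$ on $\p D$ such that
\begin{equation}\label{ridge}
\td(x,y)=b(y)-|x^1|,\qquad |x|\le r_0,\ y\in\p D.
\end{equation}
\end{lemma}

\begin{proof}
Put $b(y):=\td(y,\sigma(-1))-s(-1)/c+H(0)$. Consider sequences $w\to0$, $x\to0$ and $y\in\p D$, with shortest paths $\gamma_w$ from $y$ to $x$. It suffices to prove the identity in (\ref{ridge}) along a subsequence. We may assume that the paths $\gamma_w$, parametrized by travel time, converge uniformly to a path $\gamma$ from $\p D$ to $0$.

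{\em The limit path.} The Euclidean speed of $\gamma$ is at most $c$, and at most $1$ off $\sigma$. It is fastest among the paths with the same end points that obey these bounds, since they are available for every $w$. Its pieces off $\sigma$ are therefore straight, and by (\ref{chord}) none has both ends on $\sigma$.

A segment that crosses the annulus $\varrho(-3)\le|z|\le\varrho(-3-3\pi)$ meets $\sigma$ there. Indeed, $\varrho^{-1}(|z|)$ changes by $3\pi$ and $\arg z$ by less than $\pi$, so their difference passes through $2\pi\mathbb Z$. Thus $\gamma$ joins the spiral at some $\sigma(\theta)$ with $\theta\le-3$, follows it at speed $c$ to some $\sigma(\theta')$, and goes straight to $0$ without meeting it again. The last two stages take the time
\[
|s(\theta')-s(\theta)|/c+\varrho(\theta')\ge H(\theta')-s(\theta)/c,
\]
with equality for $\theta'\ge\theta$. Hence $\theta'\in\{0,\pi\}$.

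{\em Entering the spiral.} In a thin tubular neighborhood $\mathcal N$ of $\sigma([-4,5\pi/4])$, independent of $w$, the Euclidean metric is $(1-\kappa q)^2ds^2+dq^2$. As $\kappa\ge0$ and the speed is $1$ where $q>0$, we have $|d(s/c)|_{\tg}\le1$ in $\mathcal N$.

On any time interval where $\gamma$ has speed $c$, the path $\gamma_w$ meets $\Sigma^w$ for small $w$. So it has a subarc joining points of $\Sigma^w$ near $\sigma(-5/2)$ and $\sigma(-3/2)$. Suppose that this subarc misses $\sigma$, so that $q<0$ on it. It stays in $\Sigma^w$, since otherwise replacing $q$ by $\max(q,-w)$ would shorten it. The set $\{-w\le q<0\}$ is locally convex, so the subarc is straight. This is impossible for small $w$, because $\kappa>0$ on $[-3,-1]$. Hence $\gamma_w$ passes through a point $\sigma(\theta_1)$ with $-3<\theta_1<-1$.

{\em Leaving the spiral.} Let $t'$ be the time at which $\gamma$ leaves $\sigma$. It leaves to the left. Fix a small $\epsilon>0$. For small $w$, the path $\gamma_w$ meets $\Sigma^w$ during $[t'-\epsilon,t']$, has $q>0$ at the time $t'+\epsilon$, and never meets $\Sigma^w$ afterwards. So its last point in $\Sigma^w$ is a point $\sigma(\theta_2)$ of the straight piece around $\sigma(\theta')$. From $\sigma(\theta_1)$ to $\sigma(\theta_2)$ it stays in $\mathcal N$, and takes at least the time $(s(\theta_2)-s(\theta_1))/c$. Therefore
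\[
\td(x,y)\ge b(y)-H(0)+s(\theta_2)/c+|x-\sigma(\theta_2)|.
\]
The reverse inequality holds for every $\theta_2\ge-1$, by following $\sigma$ from $\sigma(-1)$. It remains to minimize over the two straight pieces.

Let $\omega:=e^{i\theta'}=\pm(1,0)$. Along the straight piece around $\sigma(\theta')$, the function $s/c+\omega\cdot\sigma$ has the derivative $1/c-\cos\beta=0$, so it equals $H(0)$. Hence on this piece
\[
s/c+|x-\sigma|\ge H(0)-\omega\cdot x.
\]
For small $x$, equality holds at the point where $\sigma-x$ is parallel to $\omega$. The smaller of the two minima is $H(0)-|x^1|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonunique}]
Fix $w$ and $r_0$ as in Lemma \ref{lem_spiral}, with the disc $|x|\le r_0$ disjoint from $\Sigma^w$. For $|a|<\epsilon:=r_0/5$, let $K_a\subset B_a$ be the closed discs with center $p_a:=(0,a)$ and radii $\epsilon$ and $3\epsilon$. Let $\Sigma_a:=\Sigma^w\cup K_a$, and let $\td_a$ and $\tm_a$ be the corresponding distance and measure on $D$.

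Let $d_K$ be the travel time in $B_0$ for the inclusion $K_0$, and put
\[
\phi(x):=\min_{z\in B_0}\big(d_K(z,x)-|z^1|\big),\qquad x\in B_0.
\]
Then $\phi(x)=-|x^1|$ for $|x|\ge2\epsilon$. Indeed, a path avoiding $K_0$ contributes at least $-|x^1|$, and a path meeting $K_0$ contributes at least $(|z|-\epsilon)+(|x|-\epsilon)-|z^1|\ge0$. We claim that for $y\in\p D$,
\[
\td_a(x,y)=\begin{cases}b(y)+\phi(x-p_a),&x\in B_a,\\ \td(x,y),&x\notin B_a.\end{cases}
\]
By (\ref{ridge}) the right side is continuous. It vanishes at $y$, and it is $1$-Lipschitz for $\td_a$ by Lemma \ref{lem_eikonal}(a). This gives one inequality. The other follows from $\td_a\le\td$ and the definition of $\phi$.

Translation by $p_a$ preserves $|x^1|$. So the change caused by inserting $K_a$ is the same for all $a$, in the following sense, with $P=D$:
\begin{itemize}
\item[($*$)] The restriction of $\td_a$ to $\p P\times\p P$, and the push-forward of $\tm_a$ under $x\mapsto\td_a(x,\cdot)|_{\p P}$, are independent of $a$.
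\end{itemize}

Let any family with the property ($*$) be placed in $M^{int}$, and extend the metrics independently of $a$. Denote the distances on $M$ by $\td^M_a$. For $y\in\p M$ define $u:=\td_0^M(\cdot,y)$ outside $P$, and
\[
u(x):=\min_{y'\in\p P}\big(\td_a(x,y')+\td^M_0(y',y)\big),\qquad x\in P.
\]
This function is continuous by ($*$), so $u\le\td^M_a(\cdot,y)$ by Lemma \ref{lem_eikonal}(a). Exchanging $0$ and $a$ gives equality outside $P$, and the triangle inequality then gives equality in $P$. By ($*$), all the volumes $\tV(\tau)$ in $M$ are independent of $a$.

For $c>1$ we place a scaled copy of $D$ in $M$. For $c<1$ we start from the family with speed $1/c$ and multiply its metrics by $c^{-2}$, which preserves ($*$). The inclusion is then the closure of $D\setminus\Sigma_a$. For $n\ge3$ we take the Riemannian products $P=D\times S^{n-2}$, which satisfy ($*$) by the Pythagorean formula for the distance. We embed $P$ in a coordinate ball of $M$ and choose $g$ to be the product background on $P$.

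Finally, an isometry fixing $\p M$ maps the singular set to the singular set. On the component of its complement that contains $\p M$, it is a Riemannian isometry of $g$ fixing a hypersurface, and hence the identity. For $c<1$ the same then holds in the interior of the inclusion, which is connected. So the two inclusions coincide.
\end{proof}

\begin{example}\label{ex_one}
Let $n=2$. Suppose that $\td(x,y)=b(y)+v(x)$ for all $y\in\p M$, on an open set $U$ where $\tg$ and $v$ are smooth. This happens on either side of the line $x^1=0$ in Lemma \ref{lem_spiral}. Locally $\tg=dv^2+k^2d\theta^2$. Change $k(v,\theta)$ on a small compact set, keeping the integrals $\int k\,d\theta$ fixed. The functions $\td(\cdot,y)$ remain $1$-Lipschitz. The shortest paths from $\p M$ run along lines $\theta=\mathrm{const}$ in $U$, so they keep their lengths. Thus the boundary distance functions and the volume data do not change, although the curvature $-\p_v^2k/k$ can be made arbitrarily large.
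\end{example}

\begin{example}\label{ex_cantor}
For a merely measurable metric, define $\td(x,x')$ as the supremum of $v(x)-v(x')$ over Lipschitz $v$ with $|dv|_{\tg}\le1$ almost everywhere. This distance need not determine the metric, as observed by Sturm \cite{S}, and Theorem \ref{thm_main}(i) fails for the same reason.

Let $M=[-2,2]\times(\R/\mathbb Z)$ be flat. Join the pairs of points of a countable dense set by shortest segments. Choose a compact set $\Sigma\subset\{|x^1|\le1\}$ of positive measure that misses all of them, and put $\tg=4(dx^1)^2+\frac14(dx^2)^2$ on $\Sigma$. Then $\tm=m$. Every $v$ as above is $1$-Lipschitz for $d$ along the segments, and hence everywhere. For $y\in\p M$, the differential $\xi$ of $d(\cdot,y)$ satisfies $|\xi_2|\le|\xi_1|/2$ on $\Sigma$, so $|\xi|_{\tg}\le1$. Thus $\td(\cdot,y)=d(\cdot,y)$, and the volume data are those of the flat cylinder.

Yet the density points of $\Sigma$ are singular. Near a regular point, the differentials of countably many such $v$ are almost everywhere dense in the unit ball of $\tg$, and on $\Sigma$ this ball contains $2dx^1$.
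\end{example}

\section{Computation of the volumes}\label{sec_volumes}

Let $\tg$ be piecewise smooth. We check that the scheme of \cite{O1,O2} applies. The equation (\ref{wave}) is understood in the variational sense,
\[
(\p_t^2u,v)+\int_M(du,dv)_{\tg}\,d\tm=\int_{\p M}fv\,dS,\qquad v\in H^1(M),
\]
where $(\cdot,\cdot)$ is the inner product of $L^2(M;\tm)$. For smooth $f$ vanishing near $t=0$ it has a unique solution, smooth in time with values in $H^1(M)$, see \cite{LM}. We have
\[
(\p_t^2-\p_s^2)(u^f(t),u^f(s))=F(t,s):=\int_{\p M}\big(f(t)\Lambda_{2T}f(s)-f(s)\Lambda_{2T}f(t)\big)dS
\]
and $\p_t^2(u^f(t),1)=\int_{\p M}f(t)\,dS$. Integration gives the identities of Blagove\v{s}\v{c}enski\u{\i} \cite{Bl},
\begin{align*}
\|u^f(T)\|^2&=\frac12\int_0^T\int_t^{2T-t}F(t,s)\,ds\,dt,\\
(u^f(T),1)&=\int_0^T(T-t)\int_{\p M}f(t)\,dS\,dt.
\end{align*}
For $\tau\in C_T(\p M)$, let $\mathcal S(\tau)$ consist of the smooth functions with compact support in $\{(t,y);\ T-\tau(y)<t<T\}$.

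\begin{lemma}\label{lem_control}
The closure of $\{u^f(T);\ f\in\mathcal S(\tau)\}$ in $L^2(M)$ is $L^2(\tM(\tau))$.
\end{lemma}

This is proved in the appendix. It implies that
\[
\tV(\tau)=\sup_{f\in\mathcal S(\tau)}\big(2(u^f(T),1)-\|u^f(T)\|^2\big).
\]
The right side is given by $(\p M,g|_{\p M})$ and $\Lambda_{2T}$, which completes the proof of Theorem \ref{thm_main}.

\appendix
\section{Unique continuation across interfaces}

We use Tataru's theorem \cite{T} in the following form, see also \cite[Thm. 3.16]{KKL}. Let $B$ be a small geodesic ball with center $x$ for a smooth metric $h$. If an $H^1_{loc}$ solution of $\p_t^2w=\Delta_hw$ in $(-t_0,t_0)\times B$ vanishes near $(-t_0,t_0)\times\{x\}$, then it vanishes where $|t|+d_h(x,\cdot)<t_0$. The passage through an interface below is that of \cite{O1}; for quantitative results see \cite{F}.

\begin{proof}[Proof of Lemma \ref{lem_control}]
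Let $f\in\mathcal S(\tau)$ and $u=u^f$. Let $\chi_0$ be smooth and non-decreasing, vanishing exactly on $(-\infty,0]$. The weight $\chi:=\chi_0(\tpsi+T-t)$ vanishes on the support of $f$. Testing the equation with $\chi\p_tu$ and using $|d\tpsi|_{\tg}\le1$ gives
\[
\p_t\int_M\chi\big(|\p_tu|^2+|du|_{\tg}^2\big)d\tm\le0.
\]
Hence $u(T)=0$ where $\tpsi>0$.

Let $v\in L^2(M)$ be orthogonal to all such $u^f(T)$. Let $w$ be the finite energy solution with zero Neumann data, $w(0)=0$ and $\p_tw(0)=v$. It is odd in $t$, and
\[
(u^f(T),v)=\int_0^T\int_{\p M}f(t)w(T-t)\,dS\,dt.
\]
So $w(t,y)=0$ for $y\in\p M$ and $|t|<\tau(y)$. For $x\in M^{int}$, let $\vartheta(x)$ be the largest $t\in[0,T]$ such that $w$ vanishes near $(-t,t)\times\{x\}$. By Tataru's theorem, $\vartheta$ is locally $1$-Lipschitz where $\tg$ is smooth. In particular it has one-sided limits $\vartheta_\pm$ on each interface.

Let $z$ lie on an interface and let $0<t_0<\vartheta_-(z)$. Near $z$ and for $|t|<t_0$, the function $w$ vanishes on the minus side. It therefore solves the wave equation for a smooth extension of the metric of the plus side, and Tataru's theorem gives $\vartheta_+(z)\ge t_0$. By symmetry $\vartheta_+=\vartheta_-$. Extending $w$ by zero across $\p M$ shows in the same way that the boundary values of $\vartheta$ are at least $\tau$.

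Thus $\vartheta$, redefined by continuity on the interfaces, is locally Lipschitz with $|d\vartheta|_{\tg}\le1$ outside a closed set of zero $(n-1)$-dimensional measure. Almost every coordinate line misses this set, so $\vartheta\in W^{1,\infty}(M)$. By Lemma \ref{lem_eikonal}(a), $\vartheta\ge-\tpsi$ almost everywhere. Hence $v=\p_tw(0)$ vanishes almost everywhere on $\{\tpsi<0\}$, which differs from $\tM(\tau)$ by a null set.
\end{proof}

\end{document}
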